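\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\scal}{\mathop{\rm scal}\nolimits}

\begin{document}

\title{Complete Ricci-Flat Metrics on Deformations of Cones over $S^3$ and Four-Manifolds with Three Killing Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
All complete simply connected Ricci-flat four-manifolds with isometry group of dimension at least three are determined. In particular, the Atiyah--Hitchin metric is the only complete triaxial Ricci-flat metric of Bianchi type IX. New triaxial metrics appear once a cone angle is allowed.
\end{abstract}

\section{Introduction}

This article concerns complete Ricci-flat Riemannian four-manifolds with many symmetries. Most of the classical non-compact examples are deformations of a cone over a quotient of $S^3=SU(2)$. They have the Bianchi IX form
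$$
g=dt^2+a(t)^2\sigma_1^2+b(t)^2\sigma_2^2+c(t)^2\sigma_3^2,\eqno(1)
$$
where $\sigma_1,\sigma_2,\sigma_3$ is a left-invariant coframe. Two subclasses have long been understood. If two of the functions $a,b,c$ coincide, the equations can be integrated, and they yield the Taub--NUT, Eguchi--Hanson and Taub-bolt metrics \cite{Haw,EH,Page}. If one half of the curvature vanishes, the equations are of first order \cite{BGPP,GP}, and Atiyah and Hitchin \cite{AH} found a complete {\it triaxial} solution, that is, one with three different functions. Without either assumption one faces the Riemannian version of the Mixmaster equations, for which no general solution is known. To our knowledge, it has remained open whether they have other complete solutions. We show that they do not.

Our treatment of the singular orbit follows the work of Bazaikin and Bogoyavlenskaya \cite{BB} on $G_2$ holonomy metrics over $S^3\times S^3$. There, the ways of resolving the vertex of the cone are listed first, and a change of time turns the singular orbit into a stationary point. The outgoing trajectory is then confined by scale-invariant regions. The decisive regions are cut out by two functions, each of which has, on its zero level, a derivative proportional to the other. For the Ricci-flat equations a similar pair is formed by two combinations of the eigenvalues of one half of the Weyl tensor. Its sign determines which of $a,b,c$ outgrows the other two, and a solution in which this happens cannot be complete.

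The closest earlier result is Broder's classification of {\it closed} Einstein four-manifolds with isometry group of dimension at least three \cite{Bro}, completed by Donovan \cite{Don}. The connection coefficients and the Bianchi equations of our Lemma 6 are also used in \cite{Bro}. In the non-compact case, Ricci-flat metrics on $\mathbb{R}^4$ with torus symmetry are classified in \cite{CD}, and the case $H_1=0$, $b_2=0$ is settled in \cite[Corollary 1.2]{Inst}. These results overlap with the simplest case below (Lemma 5), but they do not apply to line bundles over $S^2$. Non-collapsed steady solitons of cohomogeneity one that are not Ricci-flat are treated in \cite{DW}.

Let $H^n$ denote the $n$-th tensor power of the Hopf line bundle over $S^2$. The following theorem assumes nothing about curvature decay, volume growth or holonomy.

\vskip0.2cm

{\bf Theorem 1.} {\it A complete simply connected Ricci-flat four-manifold whose isometry group has dimension at least three is homothetic to one of the following:

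1) Euclidean space, or the Taub--NUT metric on $\mathbb{R}^4$;

2) the Riemannian Schwarzschild metric on $S^2\times\mathbb{R}^2$;

3) the Taub-bolt metric on $H$;

4) the Eguchi--Hanson metric on $H^2$;

5) the Atiyah--Hitchin metric on $H^4$.}

\vskip0.2cm

The bound on the dimension is optimal, since the Riemannian Kerr metrics form a continuous family with two-dimensional isometry groups. Smoothness along the zero section is also essential.

\vskip0.2cm

{\bf Theorem 2.} {\it For every $\theta\in(1/2,1)$ there is a triaxial Ricci-flat metric (1), $0<t<\infty$, on the complement of the zero section in $H^4$ such that
$$
a,b\to1,\quad \frac ct\to2\theta\quad (t\to0);\qquad
\frac at,\ \frac ct\to1,\quad b\to b_\infty\in(0,\infty)\quad(t\to\infty).
$$
Thus it has cone angle $2\pi\theta$ along the zero section and a circle of finite length at infinity. Neither half of its Weyl tensor vanishes identically.}

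\section{Ricci-flat equations on the cone over $S^3$}

Let a connected Lie group $G$ act properly and isometrically on a four-manifold, with orbits of codimension one. On the regular part $g=dt^2+g_t$. Let $L$ be the shape operator of the orbits and $V$ their volume density, so that $\dot V=V\tr L$; a dot denotes $d/dt$. By the Gauss, Codazzi and Riccati equations, $g$ is Ricci-flat if and only if
$$
\dot L+(\tr L)L={\rm Ric}(g_t),\qquad (\tr L)^2-\tr L^2=\scal(g_t),\qquad {\rm div}\,L=0.\eqno(2)
$$
Taking the trace gives $\frac{d}{dt}\tr L=-\tr L^2$ and
$$
V\ddot V=V^2\scal(g_t)=\dot V^2-V^2\tr L^2.\eqno(3)
$$
We call a solution {\it complete} if it is defined for $0<t<\infty$. Since $\frac{d}{dt}\tr L\le-\frac13(\tr L)^2$, a negative value of $\tr L$ leads to blow-up in finite time. Hence
$$
\dot V\ge0\quad\mbox{for every complete solution.}\eqno(4)
$$
We also use the time $\tau$ given by $dt=V\,d\tau$, and write a prime for $d/d\tau$. The letters $\kappa$ and $C$ stand for positive constants which may change from line to line.

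The next lemma is standard (compare \cite{Dam}). Two non-compact Lie algebras are included for later use.

\vskip0.2cm

{\bf Lemma 1.} {\it Let the Lie algebra of $G$ be ${\bf su}(2)$, ${\bf e}(2)$ or ${\bf sl}(2,\mathbb{R})$, and let $\delta=1,0,-1$ respectively. For every solution of (2) there is a basis with
$$
[E_2,E_3]=E_1,\quad [E_3,E_1]=E_2,\quad [E_1,E_2]=\delta E_3,
$$
in whose dual coframe $g$ has the form (1). With $V=abc$, equations (2) become
$$
\begin{array}{l}
(\ln a)''=\frac12\left(a^4-(b^2-\delta c^2)^2\right),\\[3pt]
(\ln b)''=\frac12\left(b^4-(a^2-\delta c^2)^2\right),\\[3pt]
(\ln c)''=\frac12\left(\delta^2c^4-(a^2-b^2)^2\right),
\end{array}\eqno(5)
$$
together with the constraint
$$
(\ln a)'(\ln b)'+(\ln b)'(\ln c)'+(\ln c)'(\ln a)'=\tfrac12\Sigma,\eqno(6)
$$
where $\Sigma$ is the sum of the right-hand sides of (5).}

\vskip0.2cm

{\bf Proof.} Fix $t_0$. By \cite{Mil}, $[X,Y]=P(X\times Y)$ for an operator $P$ which is symmetric with respect to $g_{t_0}$. On a unimodular group $({\rm div}\,L)(X)=\tr(L\circ{\rm ad}_X)$, so the last equation of (2) says that $LP$ is symmetric. Therefore $L$ and $P$ commute and have a common orthogonal eigenbasis. We reorder and rescale it to obtain the stated brackets.

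By \cite{Mil}, every metric which is diagonal in this basis has diagonal Ricci tensor, whose eigenvalues are the right-hand sides of (5) divided by $V^2$. Uniqueness for the first equation of (2) shows that $g_t$ is diagonal for all $t$. $\square$

\vskip0.2cm

Put $u=\ln(a/b)$ and $f=\ln(ab)$. Then
$$
u''=(a^2-b^2)(a^2+b^2-\delta c^2),\qquad f''=\delta c^2(a^2+b^2-\delta c^2).\eqno(7)
$$
Unless stated otherwise, $G=SU(2)$ and $\delta=1$. In that case (5) and (6) are symmetric in $a,b,c$, so (7) holds for all permutations of these functions. We consider two ways of closing the cone at $t=0$.

Type 1. The whole orbit collapses to a point, and the manifold is $\mathbb{R}^4$. Then $a,b,c\to0$ and $\dot a,\dot b,\dot c\to1/2$.

Type 2. The orbit collapses to $S^2=SU(2)/U(1)$, and $U(1)$ acts on the normal plane with weight $n\ge1$. The principal orbits are $S^3/\mathbb{Z}_n$, and the manifold is $H^n$. Since $g_t$ is diagonal, the Lie algebra of $U(1)$ is spanned by one of the basis vectors, which we take to be $E_3$. The metric on $S^2$ is round, and we normalize it by $a(0)=b(0)=1$.

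\vskip0.2cm

{\bf Lemma 2.} {\it For a smooth Ricci-flat metric of type 2, the functions $a$, $b$, $c/t$ are smooth up to $t=0$, with $\dot c(0)=n/2$ and $\dot f=O(t)$. Either $a\equiv b$, or $n\in\{1,2,4\}$ and, after interchanging $a$ and $b$ if necessary,
$$
u=\varepsilon t^\nu+O(t^{\nu+1}),\qquad \nu=4/n,\quad\varepsilon>0.
$$}

{\bf Proof.} The functions $a,b,c$ are the lengths of Killing fields along a normal geodesic. The first two fields do not vanish at $t=0$, and the third has a simple zero. The subgroup $\exp(sE_3)$ has period $4\pi$, so it rotates the normal plane with speed $n/2$. By (7) we have $\frac{d}{dt}(V\dot f)=O(t)$, and $V\dot f$ vanishes at $t=0$. This gives $\dot f=O(t)$.

Since $a^2-b^2=2ab\sinh u$, the first equation of (7) can be written as
$$
t^2\ddot u+(1+O(t))\,t\dot u=\left(16/n^2+O(t)\right)u.
$$
The vector $X=(u,t\dot u)$ thus satisfies $|t\dot X|\le C|X|$ near $t=0$. So $u$ cannot vanish to infinite order unless $u\equiv0$. The exponent $\nu$ of its first non-zero Taylor term is a positive integer with $\nu^2=16/n^2$. $\square$

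\vskip0.2cm

We now recall the explicit solutions.

\vskip0.2cm

{\bf Lemma 3.} {\it Up to homothety, the complete solutions of types 1 and 2 with $a\equiv b$ are the Euclidean and Taub--NUT metrics (type 1), the Taub-bolt metric ($n=1$) and the Eguchi--Hanson metric ($n=2$).}

\vskip0.2cm

{\bf Proof.} For $a=b$ we have $(\ln ac)''=(ac)^2$ and $(\ln c)''=c^4/2$. Each equation has an energy integral, and (6) says that the two energies agree:
$$
\left((\ln ac)'\right)^2-(ac)^2=\left((\ln c)'\right)^2-c^4/4=m^2.
$$
Letting $t\to0$ gives $m=0$ for type 1 and $m=n/2$ for type 2. Hence
$$
ac=\frac{m}{\sinh m(\tau_1-\tau)},\qquad c^2=\frac{2m}{\sinh2m(\tau_2-\tau)},\eqno(8)
$$
where for $m=0$ the right-hand sides are $1/(\tau_1-\tau)$ and $1/(\tau_2-\tau)$.

If $\tau_2<\tau_1$, then $V=(ac)^2/c\to0$ as $\tau\to\tau_2$, contrary to (4). For type 1 this leaves two solutions up to homothety, with $\tau_2=\tau_1$ and $\tau_2>\tau_1$. For type 2 the condition $a(0)=1$ reads
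$$
me^{2m(\tau_2-\tau_1)}=1.\eqno(9)
$$
So $n\le2$, and there is one solution for each such $n$. These four solutions are realized by the listed metrics \cite{Haw,EH,Page}. $\square$

\section{Classification of complete solutions}

We say that $a$ {\it dominates} at a given time if
$$
a>b,\qquad a>c,\qquad (\ln a/b)'>0,\qquad(\ln a/c)'>0.
$$
Domination by $b$ or $c$ is defined in the same way.

\vskip0.2cm

{\bf Lemma 4.} {\it A function which dominates at some time dominates at all later times. On a complete solution none of $a,b,c$ ever dominates.}

\vskip0.2cm

{\bf Proof.} Let $a$ dominate at $t_0$, and put $y_2=(\ln a/b)'$, $y_3=(\ln a/c)'$. By (7), both $y_j$ increase as long as $a>b$ and $a>c$. Hence domination persists, the ratios $b/a$ and $c/a$ decrease, and $y_j'\ge\kappa a^4$ for $t\ge t_0$.

Suppose that the solution is complete. We have $(\ln V)''=\Sigma\le\frac32a^4\le Cy_j'$ and $y_j\ge y_j(t_0)>0$, so $(\ln V)'\le Cy_j$. If $V\to\infty$, this implies $b/a\to0$ and $c/a\to0$. If $V$ is bounded, the same limits follow from $\frac{d}{dt}\ln(a/b)=y_2/V\ge\kappa$ and the analogous inequality for $a/c$.

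Thus $\Sigma/a^4\to-1/2$. For large $t$ we obtain
$$
\ddot V=\frac{\Sigma}{V}\le-\frac{a^4}{4V}\le-\frac14V^{1/3}\le-\kappa,
$$
which contradicts (4). $\square$

\vskip0.2cm

{\bf Lemma 5.} {\it On a complete solution of type 1, two of the functions $a,b,c$ coincide identically.}

\vskip0.2cm

{\bf Proof.} By (7), $u''=Qu$ with $Q>0$ for small $t$. So $(uu')'=u'^2+Qu^2\ge0$ there, and $uu'\to0$ as $t\to0$. Therefore either $u\equiv0$, or $uu'>0$ for all small $t>0$. The same holds for the other two ratios. If no two functions coincide, the largest one dominates for small $t$, contrary to Lemma 4. $\square$

\vskip0.2cm

To treat type 2, write $(a_1,a_2,a_3)=(a,b,c)$. For $\{i,j,k\}=\{1,2,3\}$ define
$$
\ell_i=\frac{\dot a_i}{a_i},\qquad
\gamma_i=\frac{a_j^2+a_k^2-a_i^2}{2V},\qquad
\beta_i=\gamma_i-\ell_i,
$$
$$
B_i=a_i\beta_i,\qquad W_i=\frac{B_i-B_jB_k}{a_ja_k}.
$$
The forms $B_i\sigma_i$ are the connection forms of one of the bundles $\Lambda^2_\pm$, and the $W_i$ are the eigenvalues of the corresponding half of the Weyl tensor. The other half is obtained by replacing $\ell_i$ with $-\ell_i$.

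\vskip0.2cm

{\bf Lemma 6.} {\it Along any solution of (5), (6) we have
$$
\dot B_i=a_iW_i,\qquad W_1+W_2+W_3=0.
$$
The functions $S=W_3$ and $D=W_2-W_1$ satisfy
$$
\begin{array}{l}
\dot S=\frac32(\beta_1+\beta_2)S+\frac12\mu D,\\[3pt]
\dot D=\left(2\beta_3+\frac12(\beta_1+\beta_2)\right)D+\frac32\mu S,
\end{array}\eqno(10)
$$
where $\mu=\beta_2-\beta_1=\dot u+2c^{-1}\sinh u$. Moreover,
$$
\frac{d}{dt}(a-c)=B_3-B_1-(a-c)\frac{(a+c)^2-b^2}{2V}.\eqno(11)
$$}

{\bf Proof.} We have $\gamma_j+\gamma_k=a_i^2/V$. Consequently
$$
W_i=\beta_i(\gamma_j+\gamma_k)-\beta_j\beta_k,\qquad
\dot\gamma_i=\gamma_j\ell_k+\gamma_k\ell_j-\ell_i(\gamma_1+\gamma_2+\gamma_3).
$$
Equations (5) read $\dot\ell_i=2\gamma_j\gamma_k-\ell_i(\ell_1+\ell_2+\ell_3)$. Substitution shows that $W_1+W_2+W_3$ and $W_i-\dot B_i/a_i$ are both equal to
$$
\sum_{j<k}\gamma_j\gamma_k-\sum_{j<k}\ell_j\ell_k,
$$
which vanishes by (6).

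Next we differentiate $a_ja_kW_i=B_i-B_jB_k$, using $\frac{d}{dt}(a_ja_k)=a_i-a_ja_k(\beta_j+\beta_k)$. The result is the Bianchi identity
$$
\dot W_i=\beta_j(W_i-W_k)+\beta_k(W_i-W_j).
$$
It becomes (10) on substituting $W_1=-(S+D)/2$ and $W_2=(D-S)/2$. Finally, (11) follows from $\dot a_i=a_i\gamma_i-B_i$. $\square$

\vskip0.2cm

{\bf Lemma 7.} {\it A complete solution of type 2 with $a\not\equiv b$ has $n=4$ and is the Atiyah--Hitchin metric.}

\vskip0.2cm

{\bf Proof.} We first find the signs of $S$ and $D$ near $t=0$. By Lemma 2,
$$
\beta_1+\beta_2=c^2/V-\dot f=O(t),\qquad \mu=2\nu\varepsilon t^{\nu-1}+O(t^\nu),
$$
and both functions are smooth up to $t=0$. So are all the $B_i$, as well as $W_1=\dot B_1/a$, $W_2=\dot B_2/b$ and $W_3$. The initial values are
$$
\begin{array}{lll}
n=1,2:& B(0)=(0,\,0,\,1-n/2),& S(0)=1-n/2;\\[3pt]
n=4:& B(0)=(-\varepsilon,\,\varepsilon,\,-1),& S(0)=\varepsilon^2-1.
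\end{array}
$$
From $W_i=\dot\beta_i+\ell_i\beta_i$ we get
$$
D=\dot\mu+\tfrac12\dot f\mu-\tfrac12\dot u(\beta_1+\beta_2).
$$
For $n=1,2$ this gives $D=2\nu(\nu-1)\varepsilon t^{\nu-2}+O(t^{\nu-1})$, which is positive for small $t$. Since $S(0)\ge0$, the first equation of (10) shows that $S>0$ for small $t>0$ as well. For $n=4$ we have $2\beta_3=-1/t+O(1)$, and the second equation of (10) gives
$$
D(0)=0,\qquad \dot D(0)=\tfrac32\varepsilon(\varepsilon^2-1).
$$
Thus, unless $n=4$ and $\varepsilon=1$, the functions $S$ and $D$ have the same strict sign for small $t>0$.

Let $(0,T)$ be the maximal interval on which $a>c$. By (7), $u$ and $u'$ are positive and increasing on this interval. In particular $a>b$ and $\mu>0$ there. The off-diagonal coefficients of the linear system (10) are therefore positive, so each of the quadrants $\{S>0,D>0\}$ and $\{S<0,D<0\}$ is forward invariant on $(0,T)$. We distinguish three cases.

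1) {\it The case $n=1,2$, or $n=4$ and $\varepsilon>1$.} Here $S,D>0$, so $W_3>0>W_1$. Thus $B_3$ increases and $B_1$ decreases. By the initial values, $B_3\ge-1$ and $B_3-B_1$ is positive and increasing on $(0,T)$. If $T$ were finite, (11) would give $\frac{d}{dt}(a-c)>0$ at the first zero of $a-c$, which is impossible. So $T=\infty$.

Put $y=(\ln a/c)'$. Since $a$ cannot dominate, $y\le0$ for all $t$. For $t\ge1$ we have $B_3-B_1\ge\kappa$, and hence
$$
\begin{array}{rl}
a^2-c^2\ \ge\ y+a^2-c^2&=\ V(\beta_3-\beta_1)\\[3pt]
&=\ bc(B_3-B_1)+b(a-c)B_3\ \ge\ \kappa bc-(a^2-c^2).
\end{array}
$$
The last step uses $B_3\ge-1$ and $b<a+c$. So $a^2-c^2\ge\kappa bc$. Also $a^2-b^2\ge\kappa a^2$, because $u$ increases. Now (7) and (4) give
$$
\dot y=\frac{(a^2-c^2)(a^2+c^2-b^2)}{abc}\ge\kappa a\ge\kappa V(1)^{1/3}\qquad(t\ge1).
$$
This contradicts $y\le0$.

2) {\it The case $n=4$, $\varepsilon<1$.} Here $S,D<0$, so $B_3$ decreases and $B_1$ increases. Hence $B_3-B_1\le\varepsilon-1$ on $(0,T)$. Since $a>b$, equation (11) gives $\frac{d}{dt}(a-c)\le\varepsilon-1<0$ there, so $T$ is finite. At $t=T$ we have $c=a>b$ and $\ell_3>\ell_1>\ell_2$. Thus $c$ dominates immediately after $T$, contrary to Lemma 4.

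3) {\it The case $n=4$, $\varepsilon=1$.} Now $S(0)=D(0)=0$. The only unbounded coefficient in (10) is negative, so $\frac{d}{dt}(S^2+D^2)\le C(S^2+D^2)$ near $t=0$. Therefore all the $W_i$ vanish and $B\equiv(-1,1,-1)$. In the time $v$ given by $dt=c\,dv$, the equations $\dot a_i=a_i\gamma_i-B_i$ become
$$
\frac{da}{dv}=\frac{(b+c)^2-a^2}{2b},\quad
\frac{db}{dv}=\frac{(a-c)^2-b^2}{2a},\quad
\frac{dc}{dv}=c\,\frac{(a+b)^2-c^2}{2ab}.
$$
The point $(1,1,0)$ is stationary, with eigenvalues $2,0,-2$. Our trajectory tends to it exponentially as $v\to-\infty$, so it is the branch $c>0$ of the one-dimensional strong unstable manifold. Hence there is at most one such solution. The simply connected Atiyah--Hitchin manifold is a complete triaxial Ricci-flat metric on $H^4$ \cite{AH}, so it is this solution. $\square$

\vskip0.2cm

It remains to pass from an arbitrary isometry group to $SU(2)$. In the next two lemmas, $M$ is a complete simply connected Ricci-flat four-manifold which is not flat. The group $G$ is the identity component of its isometry group, and $\dim G\ge3$. Recall that the metric is real analytic, and that Ricci-flat manifolds of dimension at most three are flat.

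\vskip0.2cm

{\bf Lemma 8.} {\it The orbit space $M/G$ is $[0,\infty)$. The manifold $M$ is the normal bundle of a simply connected orbit $N=G/K$ of dimension at most two, and $K$ is connected.}

\vskip0.2cm

{\bf Proof.} Homogeneous Ricci-flat manifolds are flat \cite{AK}, so $G$ is not transitive. Suppose that the principal orbits have dimension at most two. Since $G$ acts effectively on them, they are surfaces of constant curvature, and the isotropy group contains a circle. The fixed sets of these circles are surfaces orthogonal to the orbits. So locally $g=h+r^2g_0$, where $h$ is a metric and $r$ a function on a surface.

We now repeat the proof of Birkhoff's theorem. The equation ${\rm Ric}(h)=2r^{-1}\nabla^2r$ shows that $\nabla^2r$ is a multiple of $h$. Hence the rotation of $\nabla r$ through a right angle is a local Killing field of $g$. If it vanishes identically, $g$ is locally a product of surfaces and is flat. Otherwise it extends to all of $M$, because $M$ is analytic and simply connected \cite{Nom}. This is impossible, since it is not tangent to the orbits.

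So the action has cohomogeneity one. The manifold $M$ is not compact: by Bochner's theorem its Killing fields would be parallel, whereas $b_1(M)=0$. If $M/G$ is compact, then $M$ contains a line, obtained by translating the midpoints of long segments into a compact set. If $M/G=\mathbb{R}$, a normal geodesic is a line. In both cases the splitting theorem \cite{CG} makes $M$ flat.

Hence $M/G=[0,\infty)$, and $M$ is the normal bundle of the orbit $N$ lying over $0$. So $N$ is simply connected and $K$ is connected. As $K$ is transitive on the unit normal sphere, $N$ has codimension at least two. $\square$

\vskip0.2cm

{\bf Lemma 9.} {\it The orbit $N$ is a point or a two-sphere.}

\vskip0.2cm

{\bf Proof.} Suppose that $N=\mathbb{R}$. Then $K=SO(3)$ is normal in $G$, and $g=dt^2+p(t)^2dx^2+r(t)^2g_{S^2}$ with $r(0)=0$. By (2), $r^2\dot p$ is constant and hence zero. So $M$ splits off a line and is flat.

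Suppose that $N$ is diffeomorphic to $\mathbb{R}^2$. Then $V(0)=0$ and $0<\dot V(0)<\infty$. We will use the following observation:
$$
\mbox{if $\ddot V\le0$ for all $t$, then $V\ddot V\le-\kappa$ cannot hold for all large $t$.}\eqno(12)
$$
Indeed, otherwise $V\le Ct$ and $\ddot V\le-\kappa/t$, contrary to (4). Let $Z$ be the identity component of the kernel of the action of $G$ on $N$. It acts faithfully on the normal plane, so it is a circle or is trivial.

1) Let $Z$ be a circle. Being normal, it is central, so the length $c$ of its generating field $\xi$ depends only on $t$. Each principal orbit fibres over a homogeneous plane, with geodesic circle fibres. That plane has non-positive curvature, so $\scal(g_t)\le0$ by O'Neill's formula. Thus $\ddot V\le0$ by (3).

Since $\nabla\xi$ is skew, Bochner's formula gives $\frac12\Delta c^2=|\nabla\xi|^2\ge2|\nabla c|^2$, that is, $\Delta\ln c\ge0$. Therefore $z=V\dot c/c$ is non-decreasing, and $z\ge z(0)=\dot V(0)$. As $V^2\tr L^2\ge z^2$, equation (3) yields
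$$
V\ddot V\le\dot V^2-\dot V(0)^2.
$$
By (4) and (12), $\dot V$ must be constant, and equality holds throughout. So $\scal(g_t)=0$ and $L$ vanishes on $\xi^\perp$. The first fact implies that $\xi^\perp$ is integrable in each orbit. The second then shows that $g$ is locally a product of two surfaces, so it is flat.

2) Let $Z$ be trivial. Then $K$ is a circle which rotates $N$. So the Lie algebra of $G$ is ${\bf e}(2)$ or ${\bf sl}(2,\mathbb{R})$, and Lemma 1 applies with $\delta\le0$. The Lie algebra of $K$ is spanned by a basis vector, and this can only be $E_3$. Hence $u$ and $f$ are bounded and $u',f'\to0$ as $t\to0$.

By (7), $f'$ is non-positive and non-increasing. Also $u''=Qu$ with $Q>0$, so $uu'\ge0$ and $|u'|$ is non-decreasing. Put $z=(\ln c)'$. Then $z=\dot V-f'\ge\dot V\ge0$, and (3) gives
$$
V\ddot V=\dot V^2-z^2-\tfrac12(f'^2+u'^2)\le-\tfrac12(f'^2+u'^2).
$$
By (12), $f'\equiv u'\equiv0$. It follows from (7) and (5) that $\delta=0$, that $a=b$ is constant, and that $c$ is linear in $t$. This metric is flat. $\square$

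\vskip0.2cm

We can now prove Theorem 1. Assume that $M$ is not flat. By Lemma 9, the group $G$ is compact.

If $N$ is a point, then $G\subset SO(4)$ is transitive on $S^3$, so it contains a transitive subgroup $SU(2)$. The metric is of type 1, and by Lemmas 5 and 3 it is the Taub--NUT metric.

If $N=S^2$, then $G$ maps onto $SO(3)$, and we obtain an action of $SU(2)$ on $M$ which is transitive on $N$. Let $n\ge0$ be the weight of its isotropy circle on the normal plane. For $n\ge1$ the metric is of type 2, and Lemmas 3 and 7 give items 3)--5) of the theorem.

For $n=0$ we have $G=SO(3)\times SO(2)$ and $g=dt^2+a^2g_{S^2}+c^2dx^2$, where $x\in\mathbb{R}/2\pi\mathbb{Z}$. Normalize $a(0)=1$ and take $V=a^2c$. Then (2) gives $(\ln c)'=1$ and $((\ln ac)')^2=1+(ac)^2$. These equations have exactly one solution with $a(0)=1$, up to a shift of $\tau$, and it is the Schwarzschild metric. This completes the proof of Theorem 1.

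\section{A family of solutions with a cone angle}

Fix a real number $n=4\theta\in(2,4)$. As in \cite{BB}, we obtain the solutions as trajectories leaving a stationary point. With $q=c^2$ and $z=(\ln c)'$, system (5) becomes
$$
\begin{array}{ll}
f''=q\,(2e^f\cosh u-q),& q'=2zq,\\[3pt]
u''=2e^f\sinh u\,(2e^f\cosh u-q),\quad& z'=\frac12q^2-2e^{2f}\sinh^2u.
\end{array}
$$
This is a smooth system in the variables $(f,f',u,u',q,z)$, including at $q=0$. The point $P=(0,0,0,0,0,n/2)$ is stationary, with eigenvalues $2,n,-2,0,0,0$.

The strong unstable manifold $U$ of $P$ is a surface with local coordinates $(u,q)$, and both coordinate axes are invariant. The difference of the two sides of (6) is a first integral which vanishes at $P$, so (6) holds on $U$. Let $\Gamma$ be the arc in $U$ given by $u\ge0$, $q\ge0$, $u+q=\eta$, where $\eta>0$ is small.

\vskip0.2cm

{\bf Lemma 10.} {\it There is an interior point of $\Gamma$ on whose trajectory neither $a$ nor $c$ ever dominates.}

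\vskip0.2cm

{\bf Proof.} Domination is an open condition on the six variables, and it also makes sense for $q=0$. So the points of $\Gamma$ on whose trajectories $a$, respectively $c$, dominates at some time form two open sets. They are disjoint by the first statement of Lemma 4.

At the endpoint $u=0$ the solution is (8) with $m=n/2>1$, and $\tau_2<\tau_1$ by (9). Hence $c$ dominates as $\tau\to\tau_2$. At the endpoint $q=0$ we have $f\equiv0$, $u'=2\sinh u$ and $z=n/2+1-\cosh u$. Here $u\to\infty$, so $a$ eventually dominates. Since $\Gamma$ is connected, the two open sets do not cover it. $\square$

\vskip0.2cm

{\bf Lemma 11.} {\it The trajectory of Lemma 10 is a complete solution. As $t\to\infty$, we have $a/t\to1$, $c/t\to1$ and $b\to b_\infty\in(0,\infty)$.}

\vskip0.2cm

{\bf Proof.} Let $(-\infty,\tau_*)$ be the maximal interval of existence, and put $y=(\ln a/c)'$. As long as $a>c$, equations (7) show that $u$, $u'$ and $f'$ are positive and increasing, and that $y$ increases.

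Suppose that $a=c$ at some first time. There $y\le0$. If $y=0$, then $a\equiv c$ by (7), which is false. If $y<0$, then $c$ dominates immediately afterwards. So $a>c$ throughout. Since $a$ never dominates, $y<0$ throughout.

Fix $\tau_0<\tau_*$ and consider $\tau\ge\tau_0$. The ratio $\rho=c/a$ increases to a limit $\rho_*\in(0,1]$, and $a^2-b^2\ge\kappa a^2$. By (7) we have $y'\ge\kappa a^2(a^2-c^2)$, and $y$ is bounded. Hence
$$
\int_{\tau_0}^{\tau_*}a^2(a^2-c^2)\,d\tau<\infty.\eqno(13)
$$
Equations (7) and (5) can therefore be written as
$$
f''=\rho^2e^{2f}+k_1,\qquad(\ln b)''=\tfrac12b^4-k_2,\eqno(14)
$$
where $k_1=c^2(a^2-c^2)$ and $k_2=\frac12(a^2-c^2)^2$ are non-negative and integrable. Since $f''\ge\kappa e^{2f}$ and $f'>0$, the time $\tau_*$ is finite.

If $f$ were bounded, then $b^4\le e^{2f}$ would be bounded too. By (14) and the boundedness of $y$, the functions $\ln a$, $\ln b$, $\ln c$ and their derivatives would have finite limits, and the solution would extend past $\tau_*$. So $f\to\infty$.

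Multiply the first equation of (14) by $2f'$ and integrate. As $f'$ increases, we get $f'^2=(\rho_*^2+o(1))e^{2f}+O(f')$. With $s=\tau_*-\tau$, this gives
$$
e^f\sim\frac1{\rho_*s}.
$$
By (7), $u''\ge(a^2-b^2)b^2\ge\kappa s^{-2}$, so $u\ge\kappa\ln(1/s)-C$. Hence $b^4=e^{2f-2u}=O(s^{-2+2\kappa})$. Integrating the second equation of (14) twice, we see that $b$ has a finite positive limit $b_\infty$.

It follows that $a\sim1/(\rho_*b_\infty s)$, and (13) forces $\rho_*=1$. Then $V\sim1/(b_\infty s^2)$, and
$$
t=\int V\,d\tau\sim\frac1{b_\infty s}\sim a\sim c.\qquad\square
$$

To deduce Theorem 2, we examine this trajectory as $\tau\to-\infty$. On $U$ all the variables converge at least as fast as $e^{\lambda\tau}$ for every $\lambda<2$, while $c\,e^{-n\tau/2}$ has a positive limit. So $t=\int_{-\infty}^\tau V\,d\tau$ is finite. As $t\to0$, we have $a,b\to1$ and $\dot c=z/(ab)\to2\theta$.

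The metric (1) is invariant under right translation by $\mathbb{Z}_4=\langle\exp\pi E_3\rangle$, so it descends to the complement of the zero section in $H^4$. There the orbits of $E_3$ have period $\pi$, which gives the cone angle $2\pi\theta$. The behaviour at infinity is given by Lemma 11, and it shows, together with $a>c$, that the metric is triaxial.

Finally, since $n/2<2$, the functions $\dot a$, $\dot b$ and $u/c$ tend to zero as $t\to0$. Therefore $W_3\to1-2\theta$, and the corresponding eigenvalue of the other half of the Weyl tensor tends to $1+2\theta$. Neither limit is zero, which completes the proof of Theorem 2.

\vskip0.2cm

{\bf Remark.} The argument gives at least one metric for each $\theta\in(1/2,1)$. We make no claim about its uniqueness.

\begin{thebibliography}{99}

\bibitem{AK} D.\,V.~Alekseevskii, B.\,N.~Kimel'fel'd, Structure of homogeneous Riemann spaces with zero Ricci curvature, Funct. Anal. Appl. 9 (1975).

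\bibitem{AH} M.~Atiyah, N.~Hitchin, The Geometry and Dynamics of Magnetic Monopoles, Princeton University Press, 1988.

\bibitem{BB} Ya.\,V.~Bazaikin, O.\,A.~Bogoyavlenskaya, Complete Riemannian $G_2$ holonomy metrics on deformations of cones over $S^3\times S^3$, arXiv preprint, January 2013.

\bibitem{BGPP} V.\,A.~Belinskii, G.\,W.~Gibbons, D.\,N.~Page, C.\,N.~Pope, Asymptotically Euclidean Bianchi IX metrics in quantum gravity, Phys. Lett. B 76 (1978).

\bibitem{Bro} K.~Broder, Cohomogeneity-one Einstein metrics on closed 4-manifolds, arXiv:2605.24859.

\bibitem{CG} J.~Cheeger, D.~Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, J. Differential Geom. 6 (1971).

\bibitem{CD} X.~Chen, C.~Dong, Einstein metrics with torus symmetry on $S^4$ and $\mathbb{R}^4$, arXiv:2610.12210.

\bibitem{Dam} B.~Dammerman, Diagonalizing cohomogeneity-one Einstein metrics, J. Geom. Phys. 59 (2009).

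\bibitem{DW} Y.~Deng, G.~Wang, Classification of cohomogeneity one steady gradient Ricci solitons in dimension four and five, arXiv:2611.08206.

\bibitem{Don} P.~Donovan, A note on cohomogeneity one Einstein metrics on closed 4-manifolds, arXiv:2611.05288.

\bibitem{EH} T.~Eguchi, A.\,J.~Hanson, Asymptotically flat self-dual solutions to Euclidean gravity, Phys. Lett. B 74 (1978).

\bibitem{GP} G.\,W.~Gibbons, C.\,N.~Pope, The positive action conjecture and asymptotically Euclidean metrics in quantum gravity, Comm. Math. Phys. 66 (1979).

\bibitem{Haw} S.\,W.~Hawking, Gravitational instantons, Phys. Lett. A 60 (1977).

\bibitem{Mil} J.~Milnor, Curvatures of left invariant metrics on Lie groups, Adv. Math. 21 (1976).

\bibitem{Nom} K.~Nomizu, On local and global existence of Killing vector fields, Ann. of Math. 72 (1960).

\bibitem{Inst} On the structure and asymptotic geometry of gravitational instantons, I, arXiv:2612.10407.

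\bibitem{Page} D.\,N.~Page, Taub--NUT instanton with an horizon, Phys. Lett. B 78 (1978).

\end{thebibliography}

\end{document}
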